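\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand\R{\mathbb R}
\newcommand\T{\mathfrak T}
\newcommand\act{\mathbin{\triangleright}}
\newcommand\PD{\mathcal P}
\newcommand\SD{\mathcal R}
\newcommand\hP{\widehat{\mathcal P}}
\newcommand\hR{\widehat{\mathcal R}}
\newcommand\bW{\overline W}
\newcommand\D{\mathbb D}
\newcommand\DD{\mathcal D}
\newcommand\JJ{\mathcal J}
\newcommand\w{\mathbf w}
\newcommand\h{\mathbf h}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Ver{Ver}
\DeclareMathOperator\Hor{Hor}

\title{Non-commutative sewing with rectangular increments}
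\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surface development assigns elements of a crossed module to rectangles, compatibly with horizontal and vertical concatenation. Chevyrev, Diehl, Ebrahimi-Fard and Tapia construct it from a local approximation by a 2D sewing lemma, in which the errors must be small compared with the area. They ask whether there is a version based on rectangular increments, as in the linear theory of Towghi and Harang.

We prove such a lemma for crossed modules of Banach--Lie groups. Its hypothesis is one summability condition, which covers the isotropic regime, the rectangular regime and cases outside both. For power bounds on the Chen defects we obtain the exact range of exponents. For arbitrary moduli the condition characterizes absolute convergence.

As an application, the development of any smooth 2-connection extends continuously to $\zeta$-H\"older surfaces with $\eta$-H\"older rectangular increments when $\zeta+\eta>1$. This threshold is sharp, and its two endpoints are the regimes of Z\"ust and Young.
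\end{abstract}

\tableofcontents

\section{Introduction}

A sewing lemma turns a local approximation, or germ, into an exactly multiplicative object. In one parameter the idea goes back to Young \cite{You36} and Lyons \cite{Lyo98}, and it was isolated in \cite{Gub04,FPM08}. It yields the signature of an irregular path together with Chen's identity.

A surface can be concatenated in two directions, and the natural target is then a crossed module. Chevyrev, Diehl, Ebrahimi-Fard and Tapia \cite[Thm.~6.11]{CDET} proved a sewing lemma in this setting and used it to construct the surface signature. In H\"older terms, their germ must satisfy the identities of Chen and Stokes on a square of side $a$ up to $O(a^{2+\eps})$. Vector-valued germs need much less. By \cite{Tow02,Har21}, the error made by cutting a $\w\times\h$ rectangle in two need only have order greater than one in the side being cut, provided that the rectangular increment of the germ is $O((\w\h)^{1+\eps})$. Whether there is a non-commutative analogue is left open in \cite[Rem.~6.13]{CDET}.

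We show that there is one, and we determine its range. The errors made by cutting each cell of a column need not be summable. Their transported product, however, can itself be sewn along the column, and its defect is the rectangular increment. We may therefore estimate it at whichever vertical scale is most favourable. The approximate Stokes identity lets us alternate between composing columns first and composing rows first.

\medskip
\textbf{Contributions}
\begin{enumerate}[label=\arabic*.]
\item In Section~\ref{sec:sewing} we prove the sewing lemma, Theorem~\ref{thm:main}. It contains the two-parameter case of Harang's lemma. For Lie groups it covers the germs of \cite{CDET} with the subcontrols used there. The edge data need only be approximately multiplicative.
\item In Section~\ref{sec:opt} we prove optimality. Theorem~\ref{thm:power} gives the necessary and sufficient condition on the exponents when the Chen defects are bounded by sums of monomials. Theorem~\ref{thm:moduli} treats arbitrary moduli. There we prove necessity for absolute convergence only.
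\item In Section~\ref{ss:YZ} we construct surface developments, for non-constant 2-connections too, in the sharp range $\zeta+\eta>1$ (Theorem~\ref{thm:YZ}).
\item In Section~\ref{ss:noStokes} we show that in the Young regime convergence needs no approximate Stokes identity (Theorem~\ref{thm:young}). Consequently the exponential germ of \cite{CDET} can be sewn for all rectangular H\"older exponents above $\frac12$.
\end{enumerate}

\textbf{Related works}

Sewing once in each direction is the method of Towghi \cite{Tow02} and Harang \cite{Har21}; see also \cite{CG14,BHK23,HT26}. Our proof builds on this idea. Isotropic sewing on squares and simplices appears in \cite{Zus11,ST21,CS24}. All these results are commutative.

Smooth surface development is constructed in \cite{SW11,SZ15}, and through Riemann products in \cite{Yek16}. Lee and Oberhauser \cite{LO23} treat constant matrix 2-connections for $\zeta=\eta>\frac12$. Lee \cite{Lee24} proves an extension theorem for rough surfaces, which gives the signature for $\zeta>\frac23$, and also discusses the Young regime. Both regimes are considered in \cite[Sec.~6.5]{CDET}. We know of no earlier result in the range between them.

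\section{Preliminaries: cells, grids and cocycles}

Throughout, $\T\colon H\to G$ is a crossed module of connected Banach--Lie groups with action $\act$, so that
\[
\T(g\act h)=g\T(h)g^{-1},\qquad \T(h)\act h'=hh'h^{-1}.
\]
Norms on the Lie algebras induce complete left-invariant length metrics $d$. We write $|g|=d(e,g)$. The \textbf{linear case} is $G=\{e\}$ with $H$ a Banach space. The next lemma is proved in Appendix~\ref{app:lip}.

\begin{lemma}\label{lem:lip}
For each $\Lambda$ there is $C$ such that, for $|g|,|h|\le\Lambda$ and all $g'\in G$, $h'\in H$,
\[
|\T h'|+|g\act h'|+|hh'h^{-1}|\le C|h'|,\qquad |gg'g^{-1}|\le C|g'|,\qquad d(h,g\act h)\le C|g||h|.
\]
On bounded sets, the metric of $H\rtimes G$ is equivalent to the sum of the two metrics.
\end{lemma}

Conjugation by $h$ is Lipschitz as soon as $\T h$ is bounded. In that case $d(h,h')$ is comparable to $|hh'^{-1}|=d(h^{-1},h'^{-1})$. We use this without comment.

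\begin{definition}
A \textbf{cell} is an element $x\in H$ with labels $b,r,t,\ell\in G$ on its bottom, right, top and left edges. Its \textbf{Stokes error} is $|\eps|$, where
\[
\T(x)\,\ell\,t=b\,r\,\eps .
\]
A column of cells with matching labels, numbered upwards, and a row, numbered from the left, have the composites
\[
\Ver(x;\ell)=x_1(\ell_1\act x_2)(\ell_1\ell_2\act x_3)\cdots,\qquad
\Hor(x;b)=\Ver(x^{-1};b)^{-1}=\cdots(b_1\act x_2)x_1 .
\]
The outer labels are multiplied. For a grid $\Gamma$ of cells, $W(\Gamma)$ is obtained by composing columns first, and $\bW(\Gamma)$ by composing rows first.
\end{definition}

Both operations are associative, since $\Ver$ is the first component of a product in $H\rtimes G$. \textbf{Transposition} reflects a grid in the diagonal and inverts every $x$. It preserves Stokes errors and, up to inversion, exchanges $W$ and $\bW$.

Segments are horizontal or vertical, and oriented to the right or upwards. Segments and rectangles $\square=I\times J$ are non-degenerate subsets of $[0,1]^2$. We write $\w=|I|$ and $\h=|J|$.

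\begin{definition}
A \textbf{germ} is a pair of bounded maps, $\hP$ from segments to $G$ and $\hR$ from rectangles to $H$. It turns each rectangle into a cell. It turns a pair of partitions $\pi$ of $I$ and $\rho$ of $J$ into a grid $(\pi,\rho)$.

A \textbf{1-cocycle} $\PD$ is a map on segments which is multiplicative under concatenation. It extends to axis-parallel paths. A \textbf{2-cocycle} over $\PD$ is a map $\SD$ whose cells have no Stokes error and which satisfies Chen's identities: whenever $\square$ is cut in two, $\SD(\square)$ is the composite of the two cells.
\end{definition}

These are the identities of \cite[Def.~3.14]{CDET}. We need two estimates on composites.

\begin{lemma}\label{lem:pert}
\begin{enumerate}
\item If all tails $g_{q+1}\cdots g_n$ have norm at most $\Lambda$, then $d(\prod g_q,\prod g'_q)\le C_\Lambda\sum d(g_q,g'_q)$. This holds in any connected Banach--Lie group.
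\item Suppose that all products of consecutive $g_q$, and of consecutive $g'_q$, have norm at most $\Lambda$. Suppose that $|\Ver(x_{>q};g_{>q})|\le y\le\Lambda$ whenever $(x_q,g_q)\ne(x'_q,g'_q)$. Then
\[
d\big(\Ver(x;g),\Ver(x';g')\big)\le C_\Lambda\sum_q\big(d(x_q,x'_q)+y\,d(g_q,g'_q)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replace the factors one at a time, from left to right. In (i), the $q$-th replacement costs the norm of $g_q^{-1}g'_q$ conjugated by the tail. In (ii), let $Y$ be the tail and $\gamma=g'_1\cdots g'_{q-1}$. The cost is the distance from $\gamma\act(x_q(g_q\act Y))$ to $\gamma\act(x'_q(g'_q\act Y))$. By Lemma~\ref{lem:lip} this is
$\lesssim d(x_q,x'_q)+d(Y,g_q^{-1}g'_q\act Y)\lesssim d(x_q,x'_q)+y\,d(g_q,g'_q)$.
\end{proof}

\begin{lemma}[Interchange]\label{lem:inter}
Let $\Sigma(\Gamma)$ be the sum of the Stokes errors in a grid $\Gamma$. Suppose that $\Sigma(\Gamma)\le\Lambda$, and that all products of consecutive labels along grid lines have norm at most $\Lambda$. The following hold with constants depending only on $\Lambda$.
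\begin{enumerate}
\item $W(\Gamma)$ and $\bW(\Gamma)$ have Stokes error $\lesssim\Sigma(\Gamma)$. In particular their images under $\T$ are bounded.
\item Cut $\Gamma$ along a vertical grid line into $\Gamma_L,\Gamma_R$. If $|\bW|\le\Lambda$ on all subgrids of $\Gamma_R$, then $\bW(\Gamma)$ is within $O(\Sigma(\Gamma_L))$ of $\Hor(\bW(\Gamma_L),\bW(\Gamma_R))$.
\item If one of $|W|,|\bW|$ is at most $\Lambda$ on all subgrids, then $d(W(\Gamma),\bW(\Gamma))\lesssim\Sigma(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a column we have $\T(x_q)\ell_q=b_qr_q\eps_qt_q^{-1}$ and $t_q=b_{q+1}$. Hence
\[
\T(\Ver(x;\ell))\,\ell_1\cdots\ell_n\,t_n=b_1\,r_1\eps_1\cdots r_n\eps_n ,
\]
and Lemma~\ref{lem:pert}(i) applies. Rows follow by transposition, and grids by combining the two cases.

(ii) By (i) we may treat the rows of $\Gamma_L$ and $\Gamma_R$ as single cells $x_q$ and $x'_q$. Let $b_q,r_q,\ell_q,\eps_q$ belong to $x_q$. For every $z\in H$ we have $x_1(\ell_1b_2\act z)=(b_1r_1\eps_1\act z)x_1$. Induction on the number of rows gives
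\begin{equation}\label{eq:inter}
\bW(\Gamma)=\big(b_1\act\Ver(x';r\eps)\big)\Ver(x;\ell).
\end{equation}
The same expression with $r$ in place of $r\eps$ is $\Hor(\bW(\Gamma_L),\bW(\Gamma_R))$. Now apply Lemma~\ref{lem:pert}.

(iii) By transposition we may assume that $\bW$ is bounded. Let $U_p$ be the horizontal composite of the first $p-1$ columns and of $\bW$ of the remaining grid. The first $U_p$ is $\bW(\Gamma)$ and the last is $W(\Gamma)$. By (ii), $|U_pU_{p+1}^{-1}|$ is bounded by a multiple of the Stokes errors in column $p$. Sum over $p$.
\end{proof}

\section{Non-commutative sewing}\label{sec:sewing}

\subsection{1D sewing}

Let $\D_m=2^{-m}\mathbb Z$, and let $\DD_m$ be the family of intervals $[k2^{-m},(k+1)2^{-m})\subset[0,1)$. We identify a partition with its interior division points, so that $\D_m$ partitions every interval. An interval \emph{starts in} $K$ if its left endpoint lies in $K$.

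\begin{convention}
Fix $N\ge2$. A partition is \textbf{$(m,N)$-regular}, or just $m$-regular, if it has mesh at most $2^{-m}$ and at most $N$ points in each member of $\DD_m$. Two partitions form a \textbf{round of level $m$} if one refines the other, the coarser has mesh at most $2^{-m}$, and the finer has at most $2N$ additional points in each member of $\DD_m$. Both notions pass to subintervals.
\end{convention}

Any partition $\pi$ of mesh at most $2^{-m}$ is joined to $\D_m$, for large $L$, by the chain
\begin{equation}\label{eq:chain}
\D_m,\ \D_{m+1},\dots,\D_L,\quad \D_L\cup\pi,\ \D_{L-1}\cup\pi,\dots,\D_m\cup\pi,\quad \pi .
\end{equation}
Its rounds have levels at least $m$, and each level occurs at most three times.

Let $p$ map intervals to a connected Banach--Lie group, and let $p^\pi(J)$ be the ordered product over a partition $\pi$ of $J$. Set
\[
E_m(p)=\sum_{K\in\DD_m}\sup\big\{d(p(J_1)p(J_2),p(J)) : J=J_1\cup J_2\text{ starts in }K,\ |J|\le2^{-m}\big\}.
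\]
We need the following form of the lemma of \cite{FPM08}.

\begin{lemma}\label{lem:1D}
Suppose that $p$ is bounded and $\sum_mE_m(p)<\infty$. Then the products $p^\pi(J)$ are uniformly bounded. There is a multiplicative $\bar p$ with $d(p^\pi(J),\bar p(J))\lesssim\sum_{k\ge m}E_k(p)$ whenever $\pi$ has mesh at most $2^{-m}$. The constants depend only on the group, a bound for $p$, and a summable majorant of $E_m(p)$.
\end{lemma}

\begin{proof}
In a round, each interval of the coarser partition is cut into boundedly many pieces. Suppose that one partition in a round of level $m$ has products bounded by $\Lambda$ on all subintervals. By Lemma~\ref{lem:pert}(i), the products of the two partitions then differ by at most $C_\Lambda E_m(p)$.

Take $\Lambda=2\sup|p|+1$, and choose $m_0$ with $3C_\Lambda\sum_{k\ge m_0}E_k(p)\le1$. On an interval of length at most $2^{-m_0}$, the product over $\D_{m_0}$ has at most two factors. Following \eqref{eq:chain}, we see that all products on such intervals are bounded by $\Lambda$. Any partition splits into at most $2^{m_0+1}+1$ consecutive groups, each a single interval or of length at most $2^{-m_0}$. This gives the uniform bound.

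Now \eqref{eq:chain} yields $d(p^\pi,p^{\D_m})\lesssim\sum_{k\ge m}E_k(p)$. So the products converge. The limit is multiplicative because partitions can be concatenated.
\end{proof}

If the defect on $J$ is at most $c|J|^\beta$, with $\beta>1$ and $c\lesssim1$, then rescaling $J$ gives
\begin{equation}\label{eq:1Dhol}
d(p^\pi(J),p(J))\lesssim c|J|^\beta .
\end{equation}

\subsection{2D sewing}

Fix a germ. Given a rectangle $\square$ and an interior point, let $W_{11}=\hR(\square)$. Let $W_{21}$ and $W_{12}$ be the composites obtained by cutting through that point into two columns and into two rows. Let $W_{22},\bW_{22}$ be the two composites of the four pieces.

\begin{definition}
Taking suprema over the interior point, define the \textbf{Chen defects}
\[
\delta_1(\square)=\sup d(W_{11},W_{21}),\qquad \delta_2(\square)=\sup d(W_{11},W_{12}),
\]
and the \textbf{rectangular increment}
\[
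\delta_{12}(\square)=\sup\max_{U\in\{W_{22},\bW_{22}\}}\big|U\,W_{12}^{-1}\,W_{11}\,W_{21}^{-1}\big| .
\]
Let $\sigma(\square)$ be the Stokes error of the cell $\square$.
\end{definition}

In the linear case $\delta_{12}$ is the usual mixed difference. Transposition replaces the element in its definition by a conjugate of the inverse. All our hypotheses are therefore symmetric in the two axes, up to constants.

For a function $\Phi\ge0$ on rectangles and $K\in\DD_i$, put
\[
\Phi[K,j]=\sum_{L\in\DD_j}\sup\Phi(I\times J),\qquad [\Phi]_{ij}=\sum_{K\in\DD_i}\Phi[K,j].
\]
The supremum is over $I$ starting in $K$ and $J$ starting in $L$, with $|I|\le2^{-i}$ and $|J|\le2^{-j}$. If $\Phi\le f(\w,\h)$ with $f$ non-decreasing, then $[\Phi]_{ij}\le2^{i+j}f(2^{-i},2^{-j})$. Write
\[
A=[\delta_1],\qquad B=[\delta_2],\qquad M=[\delta_{12}],\qquad S=[\sigma].
\]
Let $E^1_i$ be the quantity $E_i$ for $\hP$ on horizontal segments, with the supremum also taken over their height. Define $E^2_j$ likewise for vertical segments. Both vanish if $\hP$ is a 1-cocycle.

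\begin{definition}
A \textbf{staircase} is a sequence $(i_n,j_n)_{n\ge0}$ starting at $(0,0)$, in which each step raises one coordinate by one and both coordinates tend to infinity. The \textbf{cost} of a horizontal step, from $(i_n,j_n)=(i,j)$ to $(i+1,j)$, is
\begin{equation}\label{eq:cost}
\kappa_n=E^1_i+S_{ij}+\inf_{k\ge0}\Big(A_{ik}+\sum_{j\wedge k\le m<j\vee k}M_{im}+\sum_{j<m<k}S_{im}\Big).
\end{equation}
The cost of a vertical step is defined symmetrically, with $E^2$ and $B$. A grid $(\pi,\rho)$ is \textbf{$n$-regular} if $\pi$ is $i_n$-regular and $\rho$ is $j_n$-regular.
\end{definition}

\begin{theorem}[Sewing lemma]\label{thm:main}
Suppose that $\sum_n\kappa_n<\infty$ for some staircase. Then the edge products of $\hP$ converge to a 1-cocycle $\PD$. There is a unique 2-cocycle $\SD$ over $\PD$ such that, for every $n$ and every $n$-regular grid $\Gamma$ on a rectangle $\square$,
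\begin{equation}\label{eq:rate}
d(W(\Gamma),\SD(\square))+d(\bW(\Gamma),\SD(\square))\le C\sum_{m\ge n}\kappa_m .
\end{equation}
The cocycle does not depend on $N$. The constant depends only on the crossed module, $N$, the staircase, a bound for the germ, and a summable majorant of $(\kappa_n)$. Moreover:
\begin{enumerate}
\item Suppose that
\begin{equation}\label{eq:rect}
\sum_i(E^1_i+A_{i0})+\sum_j(E^2_j+B_{0j})+\sum_{i,j}(M_{ij}+S_{ij})<\infty .
\end{equation}
Then every staircase has finite cost. For \emph{every} grid of mesh at most $2^{-n}$, the left side of \eqref{eq:rate} is bounded by a multiple of the sum of those terms of \eqref{eq:rect} which have an index at least $n$.
\item If $\hP=\PD$, and $\SD'$ is a bounded 2-cocycle over $\PD$ with $[d(\hR,\SD')]_{i_nj_n}\to0$, then $\SD'=\SD$.
\item If the germ extends continuously by $e$ to degenerate segments and rectangles, then so does $(\PD,\SD)$. If germs converge uniformly and their costs have a common summable majorant, then their sewings converge uniformly.
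\end{enumerate}
\end{theorem}

\begin{remark}
Taking $k=j$ along the diagonal shows that it suffices to have
\[
\sum_n(E^1_n+E^2_n+A_{nn}+B_{nn}+S_{nn})<\infty .
\]
The subcontrols in all applications of \cite{CDET} are $O((\w\vee\h)^{2+\eps})$. A germ this close to a 2-cocycle satisfies the condition, and by (ii) the two constructions agree. We need neither continuity nor decay on thin rectangles. The lemma of \cite{CDET} also allows certain metric groups and more general subcontrols, which we do not cover.
\end{remark}

\begin{remark}
Taking $k=0$ gives \eqref{eq:rect}. It holds if $\hP=\PD$ and
\[
\delta_1\lesssim\w^{\beta_1},\qquad \delta_2\lesssim\h^{\beta_2},\qquad \delta_{12}+\sigma\lesssim\w^{\beta_1}\h^{\beta_2},\qquad \beta_1,\beta_2>1 .
\]
In the linear case this gives the two-parameter form of \cite[Lem.~14]{Har21}.

Variation bounds are covered too. Let $\omega$ be continuous, zero on degenerate rectangles and superadditive under cuts. Let $\omega_1,\omega_2$ be 1D controls and $\theta>1$. Suppose that $\delta_1\le\omega_1(I)^\theta$, $\delta_2\le\omega_2(J)^\theta$ and $\delta_{12}+\sigma\le\omega(\square)^\theta$. Reparametrize the axes so that $\omega_1(I)+\omega(I\times[0,1])\lesssim|I|$, and likewise for $J$. Superadditivity then gives $M_{ij}+S_{ij}\lesssim2^{-(\theta-1)(i\vee j)}$, and \eqref{eq:rect} holds.
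\end{remark}

The proof rests on an estimate for a column and its two halves. Let $I=I_1\cup I_2$ start in $K\in\DD_i$, with $|I|\le2^{-i}$. For an interval $J$, let $\ell(J)$ be the left label of $I\times J$, and set
\[
D(J)=W_{21}W_{11}^{-1},\qquad g(J)=\T(W_{11})\,\ell(J),
\]
where $I\times J$ is cut along $I_1,I_2$. For a partition $\rho=(J_q)$, let $C(I)$ be the composite of the single column over $I$. Let $\bW(I_1,I_2)$ be the rows-first composite of the two columns. Since $x(\ell\act z)x^{-1}=\T(x)\ell\act z$, induction gives
\[
\Delta(\rho):=\bW(I_1,I_2)\,C(I)^{-1}=\Ver\big((D(J_q));(g(J_q))\big).
\]

\begin{lemma}[Column estimate]\label{lem:col}
Let $\rho=\rho_0,\dots,\rho_s$ be a chain of rounds of levels $m_1,\dots,m_s$, where $\rho_s$ is $(k,3N)$-regular. Suppose that $\sum_\nu E_{m_\nu}(g)\le\Lambda$, and that the products of consecutive values of $g$ along each $\rho_\nu$ have norm at most $\Lambda$. Then
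\[
|\Delta(\rho)|\wedge1\le C_\Lambda\Big(\delta_1[K,k]+\sum_\nu\delta_{12}[K,m_\nu]\Big).
\]
\end{lemma}

\begin{proof}
Let $y_\nu$ be the supremum of $|\Delta|\wedge1$ over the restrictions of $\rho_\nu$ to terminal subintervals. The triangle inequality gives $y_s\lesssim\delta_1[K,k]$. For adjacent intervals $J',J''$ we have
\[
D(J')\,\big(g(J')\act D(J'')\big)\,D(J'\cup J'')^{-1}=\bW_{22}W_{12}^{-1}W_{11}W_{21}^{-1},
\]
and the norm of this element is at most $\delta_{12}(I\times(J'\cup J''))$.

Consider the round $\rho_{\nu-1},\rho_\nu$, restricted to a terminal subinterval. Group the factors of the finer partition according to the intervals of the coarser one. Merge the boundedly many pieces of each group, starting from the top. The displayed identity shows that the $H$-components of the two sequences differ in total by $O(\delta_{12}[K,m_\nu])$. Their $G$-components differ in total by $O(E_{m_\nu}(g))$. If $y_\nu<1$, Lemma~\ref{lem:pert}(ii), with the tails of $\rho_\nu$, gives
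\[
y_{\nu-1}\le\big(1+CE_{m_\nu}(g)\big)y_\nu+C\delta_{12}[K,m_\nu].
\]
If $y_\nu=1$, this is trivially true. Iterate, using $\prod_\nu(1+CE_{m_\nu}(g))\le e^{C\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $E^1_i$ and $E^2_j$ occurs in some cost. Lemma~\ref{lem:1D} therefore gives $\PD$ and bounds all edge products. An $n$-regular grid has $\Sigma(\Gamma)\lesssim S_{i_nj_n}\le\kappa_n$, also with $3N$ in place of $N$. So Lemma~\ref{lem:inter} applies to these grids.

\medskip
\textbf{Claim 1.} \emph{Let step $n$ be horizontal, and write $(i,j)=(i_n,j_n)$. Suppose that $|W|\le\Lambda$ on all $n$-regular grids inside $\square$. If $(\pi,\rho)$ is an $n$-regular grid on $\square$ and $\pi'$ is $(i,2N)$-regular, then $d(W(\pi,\rho),W(\pi',\rho))\le C_\Lambda\kappa_n$.}

Choose any $k$ for which the bracket in \eqref{eq:cost} is within $1$ of its infimum. Let $I=I_1\cup I_2$ and $K$ be as above. Use the empty chain if $k=j$, and otherwise
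\[
\rho,\ \rho\cup\D_{j-1},\ \D_{j-1},\dots,\D_k\quad(k<j),\qquad\quad
\rho,\ \rho\cup\D_{j+1},\dots,\rho\cup\D_k\quad(k>j).
\]
Only the levels $j\wedge k\le m<j\vee k$ occur, each at most twice.

The sum of $\sigma[K,m]$ over these levels and $m=j$ is bounded. Indeed, for $m\ge j$ we have $\sigma[K,m]\le S_{im}$, which occurs in \eqref{eq:cost}. For $m<j$, the staircase made a vertical step from some $(i',m)$ with $i'\le i$, and $\sigma[K,m]\le S_{i'm}$.

In terms of the cell $I\times J$ we have $g(J)=br\eps t^{-1}$. The horizontal labels cancel in products, so $E_m(g)\lesssim E^2_m+\sigma[K,m]$. Each partition in the chain is $(m,3N)$-regular for one of the values of $m$ just considered. Its Stokes errors thus have bounded sum, and Lemma~\ref{lem:pert}(i) bounds the products of $g$.

Lemma~\ref{lem:col} now applies. Combining it with Lemma~\ref{lem:inter}(ii), we get
\begin{equation}\label{eq:halves}
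d\big(\Hor(C(I_1),C(I_2)),C(I)\big)\lesssim\sigma[K,j]+\delta_1[K,k]+\sum_{j\wedge k\le m<j\vee k}\delta_{12}[K,m].
\end{equation}
No truncation is needed, because the three columns are $n$-regular grids and hence bounded.

We now transform $\pi$ into $\pi'$. Run through the intervals of $\pi'$ from left to right. For each one, insert its right endpoint, and then delete the points of $\pi$ in its interior from right to left. Each move splits or merges an interval $I$ of length at most $2^{-i}$, and boundedly many such intervals start in a given $K$. To the right of $I$ lie at most one regular column and a subgrid of $(\pi,\rho)$, so the composite there is bounded. Apply Lemma~\ref{lem:pert}(ii) to the inverses of the columns. It shows that the move changes $W$ by at most a multiple of \eqref{eq:halves} plus the edge defect on $I$. Sum over $K$ and take the infimum over $k$. This proves Claim~1. By transposition, the same statement holds for $\bW$ and vertical steps.

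\medskip
\textbf{Claim 2.} \emph{$W$ and $\bW$ are bounded on $n$-regular grids, uniformly in $n$.}

Fix $n_0$, and call a rectangle small if $\w\le2^{-i_{n_0}}$ and $\h\le2^{-j_{n_0}}$. Let $\Lambda_n$ be the supremum of $|W|$ and $|\bW|$ over $n$-regular grids on small rectangles. For $n=n_0$ such a grid has at most $(2N+1)^2$ cells. Hence $\Lambda_{n_0}\le\Lambda_*$, with $\Lambda_*$ independent of $n_0$.

Suppose that $\Lambda_n\le\Lambda_*+1$ and, say, that step $n$ is horizontal. Claim~1 compares an $(n+1)$-regular grid $(\pi',\rho)$ with $(\D_{i_n},\rho)$. This bounds $W$ on $(n+1)$-regular grids, and Lemma~\ref{lem:inter}(iii) then bounds $\bW$. Thus
\[
\Lambda_{n+1}\le\Lambda_n+C(\kappa_n+\kappa_{n+1}),
\]
with $C$ independent of $n$ and $n_0$. Choose $n_0$ with $2C\sum_{n\ge n_0}\kappa_n\le1$. Then $\Lambda_n\le\Lambda_*+1$ for all $n\ge n_0$.

For $n\ge n_0$, cut a general $n$-regular grid along its own lines into $O(2^{n_0})$ small blocks, arranged in horizontal strips. In each strip, remove the blocks one at a time from the right, using Lemma~\ref{lem:inter}(ii). This bounds $\bW$ on the strip. The strips compose exactly, so $\bW$ is bounded, and Lemma~\ref{lem:inter}(iii) bounds $W$. For $n<n_0$ the number of cells is bounded.

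\medskip
\textbf{Claim 3.} \emph{There is a 2-cocycle $\SD$ satisfying \eqref{eq:rate}.}

Start from an $n$-regular grid $\Gamma_n$. For $m\ge n$, obtain $\Gamma_{m+1}$ from $\Gamma_m$ by replacing the partition in the direction of step $m$ with $\D_{i_{m+1}}$ or $\D_{j_{m+1}}$. Claims 1 and 2 and Lemma~\ref{lem:inter}(iii) give
\begin{equation}\label{eq:step}
d(W(\Gamma_m),W(\Gamma_{m+1}))\lesssim\kappa_m+\kappa_{m+1},\qquad d(W(\Gamma_m),\bW(\Gamma_m))\lesssim\kappa_m .
\end{equation}
Eventually $\Gamma_m=(\D_{i_m},\D_{j_m})$. So the limit $\SD(\square)$ exists, depends neither on $\Gamma_n$ nor on $N$, and satisfies \eqref{eq:rate}.

Stokes' identity follows from Lemma~\ref{lem:inter}(i), since $\kappa_m\to0$. For Chen's identities, add the cutting line to the dyadic grid. The grid remains regular. The horizontal identity holds exactly for $W$ and the vertical one for $\bW$, and both pass to the limit.

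\medskip
\textbf{Proof of (i).} Take $k=0$ in \eqref{eq:cost} to see that the costs are summable. Now let $\rho$ be arbitrary. Since $E^2_m+B_{0m}$ is summable, Lemma~\ref{lem:1D} in $H\rtimes G$ bounds all columns. Also $E_m(g)\lesssim E^2_m+B_{0m}$, so the same lemma bounds all products of $g$. Lemma~\ref{lem:col}, with the chain \eqref{eq:chain} from $\rho$ to $\D_0$, gives
\begin{equation}\label{eq:anyrho}
|\Delta(\rho)|\wedge1\lesssim\delta_1[K,0]+\sum_m\delta_{12}[K,m].
\end{equation}
Sorting the intervals of $\rho$ by dyadic length shows that the Stokes errors of a column add up to $O(\sum_m\sigma[K,m])$. By Lemma~\ref{lem:inter}(ii), the map $p(I)=(C(I)^{-1},\hP(\text{bottom edge}))\in H\rtimes G$ satisfies
\[
E_i(p)\lesssim E^1_i+A_{i0}+\sum_m(M_{im}+S_{im}),
\]
uniformly in $\rho$. Lemma~\ref{lem:1D} now bounds $W$ on all grids. It also allows us to replace $\pi$ by $\D_n$ within the stated error. By transposition, we may replace $\rho$ by $\D_n$ in $\bW$. By Lemma~\ref{lem:inter}(iii), exchanging $W$ and $\bW$ costs $O(\sum_{i,j\ge n}S_{ij})$. Hence any two grids of mesh at most $2^{-n}$ give the same value within the stated error. Let one of them run along a staircase.

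\medskip
\textbf{Proof of (ii) and (iii).} For (ii), apply Lemma~\ref{lem:pert}(ii) in each column and then across the columns, using the tails of $\SD'$. This gives $d(W(\Gamma),\SD'(\square))\lesssim[d(\hR,\SD')]_{i_nj_n}$ for $n$-regular $\Gamma$. For (iii), the products over a fixed dyadic grid have the asserted continuity properties, and they converge uniformly by \eqref{eq:rate} and Lemma~\ref{lem:1D}.
\end{proof}

\section{Optimality}\label{sec:opt}

Our counterexamples are real-valued germs of the form
\[
\Xi(\square)=\w\h\,u(x,y),\qquad \w=2^{-x},\quad \h=2^{-y},
\]
with $u$ locally Lipschitz. They are two-parameter versions of the familiar germ $|J|\log|J|$. If the pieces have widths $2^{-x_p}$ and heights $2^{-y_q}$, the horizontal defect and the rectangular increment are
\begin{gather*}
\sum_{p}2^{-x_p-y}\big(u(x_p,y)-u(x,y)\big),\\
\sum_{p,q}2^{-x_p-y_q}\big(u(x_p,y_q)-u(x_p,y)-u(x,y_q)+u(x,y)\big).
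\end{gather*}
Integrating gives the following rule.
\begin{equation}\label{eq:rule}
\text{If }|\partial_1u(x',y')|\le c\,2^{x'+y'}\text{ for a.e. }x'\ge x\text{ and all }y'\ge y,\text{ then }\delta_1(\square)\lesssim c.
\end{equation}
The same holds for $\partial_2u$ and $\delta_2$, and for $\partial_1\partial_2u$ and $\delta_{12}$.

\subsection{Power bounds}

A \textbf{power bound} is a finite sum $f=\sum\w^p\h^q$ with $p,q\ge0$. Its \textbf{range} is
\[
\JJ(f)=\{\theta\in[0,1] : (1-\theta)(p-1)+\theta(q-1)>0\text{ for every term of }f\}.
\]
This is a relatively open interval, possibly empty.

\begin{theorem}\label{thm:power}
Let $f_1,f_2,f_{12}$ be power bounds with ranges $\JJ_1,\JJ_2,\JJ_{12}$. Consider germs with $\delta_1\lesssim f_1$, $\delta_2\lesssim f_2$ and $\delta_{12}\lesssim f_{12}$, and the condition
\begin{equation}\label{eq:crit}
\JJ_1\cap\JJ_2\ne\emptyset\qquad\text{or}\qquad\JJ_{12}\text{ meets both }\JJ_1\text{ and }\JJ_2 .
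\end{equation}
\begin{enumerate}
\item Suppose that \eqref{eq:crit} holds. Choose $\theta_1\in\JJ_1$ and $\theta_2\in\JJ_2$ in $(0,1)$, either equal or both in $\JJ_{12}$. Let the edge defects have order greater than one. Let $\sigma\lesssim f_0$, where the range of the power bound $f_0$ meets $[\theta_1,\theta_2]$ if $\theta_1\le\theta_2$, and contains $[\theta_2,\theta_1]$ otherwise. Then Theorem~\ref{thm:main} applies, with $\kappa_n\lesssim2^{-cn}$ for some $c>0$. If $\hP=\PD$, then
\[
d(\hR(\square),\SD(\square))\lesssim(f_0+f_1+f_2+f_{12})(\w,\h).
\]
\item Suppose that \eqref{eq:crit} fails. Then there is a continuous real germ with these bounds whose Riemann sums over $[0,1]^2$ tend to $+\infty$ along every sequence of grids with vanishing mesh.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $(i,j)$ is within bounded distance of the rays $\R_+(1-\theta,\theta)$, with $\theta$ in a compact subset of $\JJ(f)$, then $[f]_{ij}\lesssim2^{-c(i+j)}$. Choose $\theta\in\JJ(f_0)$ between $\theta_1$ and $\theta_2$. Put $j_n=\lfloor\theta n\rfloor$ and $i_n=n-j_n$.

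At a horizontal step take $k=j$ if $\theta_1=\theta$, and $k=\lfloor i\theta_1/(1-\theta_1)\rfloor$ otherwise. Then $A_{ik}$ is exponentially small. So are the $O(n)$ terms $M_{im}$, because $\JJ_{12}$ is an interval. The last sum in \eqref{eq:cost} is empty for large $n$ unless $\theta_1>\theta$, and in that case the hypothesis on $f_0$ controls it. Vertical steps are symmetric.

For the last bound, rescale $\square$ to the unit square. Each monomial acquires the factor $\w^p\h^q\le1$. So the new costs are $\lesssim2^{-cn}(f_0+f_1+f_2+f_{12})(\w,\h)$, and they have a majorant independent of $\square$. The rescaled dyadic grids are regular for the original germ, with $N$ depending on $\square$, so the sewing is unchanged. Apply \eqref{eq:rate} with $n=0$.

(ii) Observe that $y/(x+y)\notin\JJ(f)$ implies $1\le2^{x+y}f(2^{-x},2^{-y})$. If $\JJ_1=\emptyset$, take $u=x$ and use \eqref{eq:rule}. If $\JJ_2=\emptyset$, take $u=y$.

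Otherwise $\JJ_1$ and $\JJ_2$ are separated by a non-empty compact interval in $(0,1)$. This interval contains some $\theta\notin\JJ_{12}$, since otherwise the open set $\JJ_{12}$ would meet both. Put
\[
u=\min\Big(\frac{x}{1-\theta},\frac y\theta\Big)
\]
if $\JJ_1$ lies to the left of $\theta$, and use the maximum otherwise. The derivative $\partial_1u$ is bounded, and it vanishes in the directions belonging to $\JJ_1$. By \eqref{eq:rule}, $\delta_1\lesssim f_1$. Likewise $\delta_2\lesssim f_2$.

Up to sign, $\partial_1\partial_2u$ is the measure $ds$ on the ray $((1-\theta)s,\theta s)$. On the part of this ray in $[x,x_p]\times[y,y_q]$ we have $1\le2^sf_{12}(\w,\h)$ and $s\le x_p+y_q$. Integration gives $\delta_{12}\lesssim f_{12}$.

In every case $u\to\infty$ as $x\wedge y\to\infty$. A Riemann sum over the unit square is an average of values of $u$, so these sums diverge.
\end{proof}

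\begin{example}
The isotropic regime of \cite{CDET} corresponds to $\frac12\in\JJ_1\cap\JJ_2$. That of \cite{Har21} corresponds to $0\in\JJ_1$, $1\in\JJ_2$ and $\JJ_{12}=[0,1]$. For a case outside both, take
\[
f_1=\w^{3/2}\h^{1/4}+\w^{1/2}\h^3,\qquad f_2(\w,\h)=f_1(\h,\w),\qquad f_{12}=\w^{1/2}\h^3+\w^3\h^{1/2}.
\]
The ranges are $(\frac15,\frac25)$, $(\frac35,\frac45)$ and $(\frac15,\frac45)$. Sewing along square grids is therefore possible, although the Chen defects on squares may have order $\frac74$. Convergence along all grids fails for the admissible germ $\w^{1/2}\h^3$.
\end{example}

\subsection{Arbitrary moduli}

Let $f_1,f_2,f_{12}\colon(0,1]^2\to[0,\infty)$ be non-decreasing in each variable, with $f_{12}\le f_1\wedge f_2$. In the linear case this normalization loses nothing, since a rectangular increment is a sum of three Chen defects of either kind. Call a real germ \emph{admissible} if each $\delta_\bullet$ is $\lesssim f_\bullet(2^{-i},2^{-j})$ whenever $\w\le2^{-i}$ and $\h\le2^{-j}$.

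\begin{theorem}\label{thm:moduli}
Fix a staircase. Compute $\kappa_n$ from $A_{ij}=2^{i+j}f_1(2^{-i},2^{-j})$ and the analogous $B$ and $M$, with $E^1=E^2=S=0$. Then $\sum\kappa_n<\infty$ if and only if, for every admissible germ, the Riemann sums $W_n$ over $(\D_{i_n},\D_{j_n})$ on $[0,1]^2$ satisfy $\sum|W_{n+1}-W_n|<\infty$.
\end{theorem}

\begin{proof}
One direction is \eqref{eq:step}. Suppose that $\sum\kappa_n=\infty$. By symmetry, we may assume that the sum diverges over the horizontal steps with $i$ of one fixed parity. Let $v_i(j)$ be the infimum in \eqref{eq:cost}. Then
\[
0\le v_i(j)\le A_{ij},\qquad |v_i(j+1)-v_i(j)|\le M_{ij}.
\]
Interpolate $v_i$ linearly, and put $u(x,y)=\sum_i(1-|x-i|)_+\,v_i(y)$, summing over $i$ of that parity. For $x\ge i'$ and $y\ge j'$, only indices $i\ge i'$ and $j\ge j'$ contribute. By monotonicity of the moduli,
\[
|u|+|\partial_1u|\lesssim2^{x+y}f_1(2^{-i'},2^{-j'}),\qquad
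|\partial_2u|+|\partial_1\partial_2u|\lesssim2^{x+y}f_{12}(2^{-i'},2^{-j'}).
\]
Since $f_{12}\le f_2$, rule \eqref{eq:rule} shows that $\Xi$ is an admissible germ. We have $W_n=u(i_n,j_n)$, so $|W_{n+1}-W_n|=\kappa_n$ at each of the chosen steps.
\end{proof}

\section{Young case}

\subsection{Between the regimes of Young and Z\"ust}\label{ss:YZ}

In this subsection $G$ and $H$ are finite-dimensional. A \textbf{2-connection} on $\R^d$ consists of a smooth $\mathfrak g$-valued 1-form $\mathsf a$ and a smooth $\mathfrak h$-valued 2-form $\mathsf b$, such that the differential of $\T$ maps $\mathsf b$ to $d\mathsf a+\mathsf a\wedge\mathsf a$.

We use the following result of \cite{SZ15}, in the form of \cite[Thm.~3.16]{CDET}. For smooth $X\colon[0,1]^2\to\R^d$, let $\PD^X$ be the parallel transport of $X^*\mathsf a$. Transport $X^*\mathsf b$ to the lower left corner of $\square$, integrate it horizontally, and solve the resulting left-invariant ODE in the vertical variable. The solution $\SD^X(\square)$, called the surface development, is a 2-cocycle over $\PD^X$.

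Let $0<\zeta\le1$ and $\zeta/2\le\eta\le\zeta$. Let $\mathcal C^{\zeta,\eta}$ be the space of maps $X$ with
\[
|X(z)-X(z')|\lesssim|z-z'|^\zeta,\qquad |\delta_\square X|\lesssim(\w\h)^\eta ,
\]
where $\delta_\square X$ is the alternating sum of the four corner values. For $\eta=\zeta/2$ the second bound follows from the first. We say that $X_k\to X$ \emph{boundedly} if the convergence is uniform and both constants stay bounded. Reflection and mollification show that every $X$ is such a limit of smooth maps.

\begin{theorem}\label{thm:YZ}
Let $\zeta+\eta>1$. For every 2-connection, $X\mapsto(\PD^X,\SD^X)$ has a unique extension to $\mathcal C^{\zeta,\eta}$ which is continuous under bounded convergence. The extension is a 2-cocycle. For every grid $\Gamma$ on $\square$, the development of the piecewise bilinear interpolation of $X$ is within $O(\operatorname{mesh}(\Gamma)^{\zeta+\eta-1})$ of $\SD^X(\square)$.

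If $\zeta+\eta\le1$, there is no continuous extension for $G=\{e\}$, $H=\R$ and $\mathsf b=x_3\,dx_1\wedge dx_2$.
\end{theorem}

The endpoints $\eta=\zeta/2$ and $\eta=\zeta$ give $\zeta>\frac23$ and $\zeta>\frac12$. Nilpotent truncations of the free crossed module give the surface signature in the whole range.

\begin{proof}
Let $\hP$ be the transport along the straight line between the values of $X$ at the endpoints. Let $\hR$ be the development of the bilinear patch through the four corner values. Then $\sigma=0$, and $W(\Gamma)=\bW(\Gamma)$ is the development of the interpolation. Both $\hP$ and $\hR$ are smooth functions of the vertex values.

Embed $G$ and $H$ in Euclidean spaces, with $e\mapsto0$. On compact sets $|\cdot|$ is then comparable to the Euclidean norm, and the defects become smooth vector-valued functions. Recall that a smooth function which vanishes whenever one of the arguments $z_1,\dots,z_k$ vanishes is $O(|z_1|\cdots|z_k|)$ on compact sets.

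The edge defect vanishes if either piece has zero increment. It therefore has order $2\zeta>1$. Say that a column \emph{collapses} if all its horizontal increments vanish, and similarly for rows. The element $W_{21}W_{11}^{-1}$ is trivial if either column collapses. Hence $\delta_1\lesssim\w^{2\zeta}$, and likewise $\delta_2\lesssim\h^{2\zeta}$.

The rectangular increment is a smooth function $F$ of nine vertex values. As linear coordinates we take the central value $x$, the increments $u=(u_1,u_2)$ along the middle horizontal line, the increments $v=(v_1,v_2)$ along the middle vertical line, and the four quantities $\tau=(\tau_{pq})$ given by $\delta_\square X$ on the four cells. The function $F$ has two properties.

First, $F=0$ if a column collapses, for then $W_{21}=W_{11}$ and $W_{22}=W_{12}$. The same holds for rows. In coordinates, $F=0$ if $u_p=\tau_{p1}=\tau_{p2}=0$ for some $p$, or if $v_q=\tau_{1q}=\tau_{2q}=0$ for some $q$.

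Second, $F$ vanishes to third order at $u=v=\tau=0$. Indeed, up to third order, the logarithm of each of the four composites is $\mathsf b_x$ applied to the signed area of its boundary polygon. This area is a sum over the edges of the polygon, and these cancel in the alternating sum.

Expand $F$ in $\tau$. By the first property, $|F(x,u,v,0)|\lesssim|u|^2|v|^2$. Also $\partial_{\tau_{11}}F(x,u,v,0)$ vanishes if $u_2=0$ or $v_2=0$, and similarly for the other three cells. By the second property, $|\partial_\tau^2F|\lesssim|u|+|v|+|\tau|$. Hence
\[
|F|\lesssim|u|^2|v|^2+|\tau||u||v|+|\tau|^2(|u|+|v|+|\tau|).
\]
We have $|u|\lesssim\w^\zeta$, $|v|\lesssim\h^\zeta$ and $|\tau|\lesssim\min(\w^\zeta,\h^\zeta,(\w\h)^\eta)$. Therefore $\delta_{12}\lesssim(\w\h)^{\zeta+\eta}$. Parts (i) and (iii) of Theorem~\ref{thm:main} give the cocycle, the rate and the continuity.

Let $X$ be smooth, and use square grids of mesh $a$. On each cell $\hR$ and $\SD^X$ differ by $O(a^3)$. On each edge $\hP$ and $\PD^X$ differ by $O(a^2)$. Lemma~\ref{lem:pert}(ii), with $y\lesssim a$, gives an error $O(a^2)$ in each column. A second application gives $O(a)$ in total. So the construction extends the smooth one, and uniqueness follows by density.

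For sharpness we use oscillating maps, as in \cite{Zus11}. For $\lambda\in2\pi\mathbb N$, put
\[
X_\lambda(s,t)=\big(\lambda^{-\zeta}\sin\lambda s,\ \lambda^{-\zeta}\sin\lambda t,\ \lambda^{-2\eta}\cos\lambda s\cos\lambda t\big).
\]
Since $2\eta\ge\zeta$, these maps tend boundedly to $0$ as $\lambda\to\infty$. But $\int_{[0,1]^2}X_\lambda^*\mathsf b=\frac14\lambda^{2-2\zeta-2\eta}$, which does not tend to $0$ when $\zeta+\eta\le1$.
\end{proof}

\subsection{Sewing without approximate Stokes}\label{ss:noStokes}

Theorem~\ref{thm:main} requires summable Stokes errors. If the germ has H\"older order above $\frac12$, a Young estimate can replace this hypothesis. We return to Banach--Lie groups.

\begin{theorem}\label{thm:young}
Let $\alpha\in(\frac12,1]$ and $\beta>1$. Suppose that $\hP=\PD$ is a 1-cocycle and
\[
|\hR(\square)|+|\PD(\partial\square)|\lesssim(\w\h)^\alpha,\qquad \delta_1\lesssim\w^\beta,\qquad \delta_2\lesssim\w^\alpha\h^\beta,\qquad \delta_{12}\lesssim(\w\h)^\beta .
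\]
Then $W(\Gamma)$ converges as the mesh tends to zero, at a rate depending only on the exponents and constants. The limit $\SD$ is a 2-cocycle if and only if it satisfies Stokes' identity.
\end{theorem}

\begin{proof}
Write $C_\rho(I\times J)$ for a column composite. By Lemma~\ref{lem:1D} and \eqref{eq:1Dhol} in $H\rtimes G$, we have $|C_\rho(I\times J)|\lesssim(\w\h)^\alpha$. Moreover $C_\rho$ converges to a vertically multiplicative limit $C_\infty$ as the mesh of $\rho$ tends to zero. The proof of \eqref{eq:anyrho} did not use Stokes errors, so $|\Delta(\rho)|\wedge1\lesssim\w^\beta$.

We next replace Lemma~\ref{lem:inter}(ii). Apply \eqref{eq:inter} to the columns over $I_1$ and $I_2$, with grid heights $y_0<\dots<y_n$. Put
\[
Y_q=\Ver(x'_{\le q};r_{\le q}),\qquad \Theta_q=(r_1\eps_1\cdots r_q\eps_q)(r_1\cdots r_q)^{-1}.
\]
The column bound gives $d(Y_p,Y_q)\lesssim\w^\alpha|y_q-y_p|^\alpha$. On $I_1\times J$ we have $r\eps=b^{-1}\T(\hR)\ell t$. As a function of $J$, this has defect $\lesssim\delta_2\lesssim\w^\alpha|J|^\beta$. Since $\sigma\lesssim(\w\h)^\alpha$, estimate \eqref{eq:1Dhol} gives $d(\Theta_p,\Theta_q)\lesssim\w^\alpha|y_q-y_p|^\alpha$.

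Set $Z_{pq}=\Theta_p\act(Y_p^{-1}Y_q)$. Then $\prod_qZ_{q-1,q}=\Ver(x';r\eps)$ and $Z_{0n}=\Ver(x';r)$. By Lemma~\ref{lem:lip},
\[
d(Z_{pp'}Z_{p'q},Z_{pq})\lesssim\w^{2\alpha}|y_q-y_p|^{2\alpha}\qquad(p<p'<q).
\]
Remove the points one at a time, as in \cite{You36}. Among $s+1$ intervals, two adjacent ones have total length at most $2/s$. For small $\w$, induction on the number of intervals keeps all tails bounded, and Lemma~\ref{lem:pert}(i) gives
\[
d\big(\Ver(x';r\eps),\Ver(x';r)\big)\lesssim\w^{2\alpha}\sum_ss^{-2\alpha}.
\]

Let $\gamma=\beta\wedge2\alpha>1$. We have shown that $I\mapsto(C_\rho(I\times J)^{-1},\PD(\text{bottom edge}))$ has defect $\lesssim\w^\gamma$, uniformly in $\rho$. For $\w$ bounded below this holds trivially. By Lemma~\ref{lem:1D}, if $\pi$ has mesh at most $2^{-m}$, then $W(\pi,\rho)$ is within $O(2^{-m(\gamma-1)})$ of $W(\D_m,\rho)$. For fixed $m$, the latter converges as $\rho$ is refined. This proves convergence, with a uniform rate. The limit satisfies the horizontal Chen identity, and \eqref{eq:1Dhol} gives $d(\SD,C_\infty)\lesssim\w^\gamma$.

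Suppose that $\SD$ satisfies Stokes' identity. The cells $C_\infty(I\times J)$ then have Stokes error $\lesssim\w^\gamma$. Cut $J$ into $J_-,J_+$, and form the two-row grid of cells $C_\infty(I_p\times J_\pm)$ over a partition $(I_p)$ of $I$. As the mesh tends to zero, its total Stokes error vanishes. Its composite $W$ tends to $\SD(\square)$, and $\bW$ tends to the vertical composite of $\SD(I\times J_-)$ and $\SD(I\times J_+)$. Lemma~\ref{lem:inter}(iii) gives the vertical Chen identity.
\end{proof}

\begin{example}
Take a constant 2-connection in finite dimensions, and $X\in\mathcal C^{\zeta,\zeta}$ with $\zeta>\frac12$. Let $\PD$ be the Young transport along $X$. Let $\xi(\square)$ be $\mathsf b$ applied to the signed area of $X(\partial\square)$. It is additive, and it is $O((\w\h)^\zeta)$ by \cite[Sec.~6.5.1]{CDET}. The germ $\hR=\exp\xi$ is the one of \cite[Thm.~3.18]{CDET}. On squares of side $a$, its defects are in general only $O(a^{3\zeta})$.

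The solution of a Young equation is locally Lipschitz in the driver. So opposite labels of a cell differ by $O((\w\h)^\zeta)$, and $|\PD(\partial\square)|\lesssim(\w\h)^\zeta$. Cut $\square$ into four. Let $b,t,\ell$ denote the actions on $\mathfrak h$ of the labels of the lower left cell, and let $\xi_{22}$ belong to the upper right cell. By the Baker--Campbell--Hausdorff formula, up to $O((\w\h)^{2\zeta})$ the logarithm of the rectangular increment is
\[
(\ell t-\ell-b+1)\xi_{22}=\big((\ell-1)(t-1)+t-b\big)\xi_{22}=O((\w\h)^{2\zeta}).
\]
The same formula gives $\delta_1\lesssim\w^{2\zeta}\h^\zeta$ and $\delta_2\lesssim\w^\zeta\h^{2\zeta}$. Hence Theorem~\ref{thm:young} applies with $\alpha=\zeta$ and $\beta=2\zeta$.

For smooth $X$ we have $d(\hR,\SD^X)=O(a^3)$, so the limit is $\SD^X$ by Theorem~\ref{thm:main}(ii). Both sides are continuous under bounded convergence. The limit is therefore the 2-cocycle of Theorem~\ref{thm:YZ} for every $\zeta>\frac12$.
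\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:lip}}\label{app:lip}

The Lipschitz constant of a homomorphism is at most the norm of its differential at $e$. For the action of $g$, and for conjugation by $g$, this norm is submultiplicative in $g$ and bounded near $e$. By cutting a nearly shortest path, we can write any $g$ with $|g|\le\Lambda$ as a product of boundedly many elements near $e$, whose norms add up to at most $2|g|$. Together with $hh'h^{-1}=\T(h)\act h'$, this proves the first two bounds.

The map $\varphi(g,h)=h^{-1}(g\act h)$ is smooth, and it is trivial when $g=e$ or $h=e$. So $|\varphi(g,h)|\lesssim|g||h|$ near $(e,e)$. The identities
\[
\varphi(gg',h)=\varphi(g,h)\,\big(g\act\varphi(g',h)\big),\qquad
\varphi(g,hh')=h'^{-1}\varphi(g,h)h'\,\varphi(g,h')
\]
extend this bound to bounded sets, using the same factorizations.

Finally, $(h,g)^{-1}(h',g')=(g^{-1}\act(h^{-1}h'),g^{-1}g')$ in $H\rtimes G$. While $g$ stays bounded, the speed of a path in $H\rtimes G$ is thus comparable to the sum of the speeds of its components. This gives the last assertion. \qed

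\section{Index of symbols}

\begin{center}
\begin{tabular}{ll}
\hline
$\T$, $\act$ & feedback and action of the crossed module\\
$(\hP,\hR)$, $(\PD,\SD)$ & germ and its sewing\\
$\w$, $\h$ & width and height of a rectangle\\
$W$, $\bW$ & columns-first and rows-first composites\\
$\delta_1,\delta_2,\delta_{12},\sigma$ & Chen defects, rectangular increment, Stokes error\\
$A,B,M,S$ & their sums over dyadic cells\\
$E^1,E^2$ & sums of edge defects\\
$\kappa_n$ & cost of step $n$ of a staircase\\
$\JJ(f)$ & range of a power bound\\
\hline
\end{tabular}
\end{center}

\end{document}
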